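\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Distributional martingale inequalities]
{Sharp distributional estimates for maximal functions of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G44, 60G40, 60E15, 31B05}
\keywords{Supermartingale, infimum, stochastic order, Brownian motion, best constant}

\begin{document}

\begin{abstract}
Consider a supermartingale $X$ with $X_0=0$ and no negative jumps, and put
$G(z)=\Pro(-\inf_tX_t>z)$. We prove that for all $y>0$
$$\Pro\Big(\sup_{t\ge0}|X_t|>y\Big)\le\int_0^\infty
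\frac{\inf_{0\le s\le w\wedge y}\,(y+s)G(s)}{(y+w)^2}\dd w,$$
together with a similar bound for $\sup_tX_t$. For every law of the infimum, one
explicit stopped Brownian motion gives equality in both bounds at all levels $y$.
This yields the best constant in Burkholder's one-sided $\Phi$-inequality, of which
the sharp $L^p$ estimate of Ba\~nuelos and Os\c ekowski is a limiting case. We also
obtain sharp Lorentz-norm and weak-type estimates, the latter including the
endpoint $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\F,(\F_t)_{t\ge0},\Pro)$ be a filtered probability space satisfying the
usual conditions. For an adapted c\`adl\`ag process $X$ with $X_0=0$, write
$$M^+=\sup_{t\ge0}X_t,\qquad M^-=\inf_{t\ge0}X_t,\qquad
M=\sup_{t\ge0}|X_t|=M^+\vee(-M^-).$$
The letter $B$ is reserved for a Brownian motion. In Sections 1--3 it is
one-dimensional and starts from $0$, and we set $S_t=\sup_{s\le t}B_s$ and
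$I_t=-\inf_{s\le t}B_s$.

Behind Doob's $L^p$ inequality there is an exact statement about distributions.
Among uniformly integrable martingales with a given terminal law, one has a
stochastically largest supremum, and the law of this supremum is the
Hardy--Littlewood transform of the terminal law. See Blackwell and Dubins \cite{BD},
Dubins and Gilat \cite{DG}, and Az\'ema and Yor \cite{AY}. The purpose of this paper
is to prove a statement of the same kind when the given datum is the law of the
\emph{infimum}.

That the infimum controls the supremum was discovered by Burkholder. For
$\beta>\gamma>1$, let $\mathcal C(\beta,\gamma)$ be the class of continuous
nondecreasing functions $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ and
$\Phi(\beta t)\le\gamma\Phi(t)$ for $t>0$.

\begin{theorem}[Burkholder \cite{Bur}]\label{thmBur}
For $\beta>\gamma>1$ there is a finite $C$ such that $\E\Phi(M)\le C\,\E\Phi(-M^-)$
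for all $\Phi\in\mathcal C(\beta,\gamma)$ and all continuous martingales starting
from $0$.
\end{theorem}

For the powers $\Phi(t)=t^p$, $0<p<1$, Scheutzow \cite{Sch} found an explicit
constant in the estimate for $M^+$, and Ba\~nuelos and Os\c ekowski then found the
optimal ones. Put
$$\kappa_p(b)=\left(b^p+\int_b^\infty\frac{s^{p-1}}{s+1}\dd s\right)^{1/p},\qquad
c_p=\kappa_p\big(\tfrac1p-1\big),\qquad
\mathfrak c_p=\kappa_p\big(1\vee(\tfrac1p-1)\big).$$

\begin{theorem}[Ba\~nuelos and Os\c ekowski \cite{BO}]\label{thmBO}
If $X$ is a supermartingale without negative jumps, $X_0=0$ and $0<p<1$, then
$$\|M^+\|_p\le c_p\|M^-\|_p\qquad\text{and}\qquad\|M\|_p\le\mathfrak c_p\|M^-\|_p .$$
Neither constant can be lowered, even for stopped Brownian motions.
\end{theorem}

The paper \cite{BO} also contains a sharp bound for $\sup_t\|X_t\|_p$, which we do
not pursue. To our knowledge, neither the best constant in Theorem \ref{thmBur} nor
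the optimal tail bounds behind Theorem \ref{thmBO} have been determined before.

We work with a larger class of processes. Call a pair $(X,A)$ \emph{admissible} if
$X$ is a c\`adl\`ag local supermartingale with $X_0=0$, the process $A$ is
nonnegative, nondecreasing, right-continuous and predictable, and $X_t\ge-A_t$ for
all $t$. Jumps of both signs are allowed. If $X$ has no negative jumps, then
$A_t=-\inf_{s\le t}X_s$ is continuous and gives an admissible pair with
$A_\infty=-M^-$.

The role of the Hardy--Littlewood transform is played by the following nonlinear
operator. For a nonincreasing $G:[0,\infty)\to[0,\infty]$ and $y>0$, $z\ge0$, define
\begin{equation}\label{defU}
m_G(y,z)=\inf_{0\le w\le z}(y+w)G(w),\qquad
U_G(y,z)=\int_0^\infty\frac{m_G(y,w\wedge z)}{(y+w)^2}\dd w .
\end{equation}
In $U_G$ we also allow $z=\infty$. Our main result reads as follows.

\begin{theorem}\label{thm1}
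(i) Let $(X,A)$ be admissible and let $G(z)=\Pro(A_\infty>z)$. Then
\begin{equation}\label{main}
\Pro(M^+>y\ \text{ or }\ A_\infty>z)\le U_G(y,z),\qquad y>0,\ z\ge0 .
\end{equation}
In particular,
\begin{equation}\label{tails}
\Pro(M^+>y)\le U_G(y,\infty)\qquad\text{and}\qquad\Pro(M>y)\le U_G(y,y).
\end{equation}

(ii) For every probability measure $\mu$ on $[0,\infty)$ there is a finite stopping
time $\tau$ such that $I_\tau$ has law $\mu$ and the pair $X_t=B_{\tau\wedge t}$,
$A_t=I_{\tau\wedge t}$ gives equality in \eqref{main} and \eqref{tails} for all $y$
and $z$.
\end{theorem}

The stopping time is explicit. Suppose that $\mu(\{0\})=0$ and put
$G(z)=\mu((z,\infty))$. Then
\begin{equation}\label{deftau}
\tau=\inf\{t>0:B_t=-I_t,\ S_t\ge g(I_t)\},\qquad
g(z)=\sup_{0\le w<z}\frac{zG(z)-wG(w)}{G(w)-G(z)},
\end{equation}
where $c/0=\infty$ for $c>0$, and $g(z)=0$ if $G(z)=0$. An atom of $\mu$ at $0$ is
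handled by an independent coin toss at time $0$. For example, if $G(z)=1/(1+z)$, then
$g\equiv1$: one waits until $B$ hits $1$ and stops when it next returns to its
minimum. The corresponding bound is $\Pro(M^+>y)\le(\log y)/(y-1)$ for $y>1$.

Thus, once the law of the infimum is fixed, a single process maximizes
$\E\Phi(M^+)$ and $\E\Phi(M)$ for all nondecreasing $\Phi\ge0$. This leads to the
sharp form of Theorem \ref{thmBur}. Let $k$ be the least nonnegative integer with
$\beta^{k+1}\ge(\beta-\gamma)/(\gamma-1)$, and set
\begin{equation}\label{defC}
C(\beta,\gamma)=\gamma^k+\frac{\beta-1}{\beta}\sum_{j=k}^\infty
\frac{\gamma^{j+1}}{\beta^j+1}.
\end{equation}

\begin{theorem}\label{thm2}
Let $\beta>\gamma>1$. If $(X,A)$ is admissible and
$\Phi\in\mathcal C(\beta,\gamma)$, then
\begin{equation}\label{phi}
\E\Phi(M)\le C(\beta,\gamma)\,\E\Phi(A_\infty).
\end{equation}
No smaller constant works for the whole class $\mathcal C(\beta,\gamma)$, even if
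$X$ is a stopped Brownian motion and $A_\infty=-M^-$.
\end{theorem}

For instance, $C(4,2)=3.074\ldots$. The function $t^p$ belongs to
$\mathcal C(\beta,\beta^p)$ for every $\beta>1$. If $\gamma=\beta^p$ and
$\beta\downarrow1$, then $\beta^k\to1\vee(\frac1p-1)$ and the series in \eqref{defC}
is a Riemann sum, so $C(\beta,\beta^p)\to\mathfrak c_p^p$. Hence the bound for
$\|M\|_p$ in Theorem \ref{thmBO} is a limiting case of \eqref{phi}.

The last theorem concerns the Lorentz quasi-norms
$$\|Y\|_{p,q}=\left(p\int_0^\infty\big(y^p\,\Pro(|Y|>y)\big)^{q/p}\frac{\dd y}y\right)^{1/q},
\qquad\|Y\|_{p,\infty}=\sup_{y>0}y\,\Pro(|Y|>y)^{1/p}.$$
Its first part contains Theorem \ref{thmBO} as the case $q=p$. Its second part
reaches the exponent $p=1$, where the strong-type estimate fails.

\begin{theorem}\label{thm3}
Let $(X,A)$ be admissible. If $0<p<1$ and $p\le q\le\infty$, then
\begin{equation}\label{lorentz}
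\|M^+\|_{p,q}\le c_p\|A_\infty\|_{p,q}\qquad\text{and}\qquad
\|M\|_{p,q}\le\mathfrak c_p\|A_\infty\|_{p,q}.
\end{equation}
If $0<p\le1$, then
\begin{equation}\label{weak}
\|M\|_{p,\infty}\le\left(\int_0^1\frac{ps^{p-1}}{1+s}\dd s\right)^{-1/p}\|A_\infty\|_p .
\end{equation}
All these constants are optimal, even if $X$ is a stopped Brownian motion and
$A_\infty=-M^-$.
\end{theorem}

For $p=1$ the constant in \eqref{weak} is $1/\log2$. By comparison, Os\c ekowski
\cite{Os} showed that the best constant is $2$ when $X$ is a continuous martingale
and $M$ is replaced by the maximal function of an arbitrary integral
$\int H\dd X$ with $|H|\le1$.

Let us comment on the method and its sources. The proofs in \cite{BO} apply It\^o's
formula to special functions built for the power $t^p$. We use instead a single
optional stopping inequality, obtained as in the proof of Lenglart's domination
inequality \cite{Len} (see also \cite{GS}); a random walk counterpart is
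\cite[Proposition 1]{DR}. The new observation is that the quantity it controls is
monotone in $z$ and determines the joint distribution function through a positive
kernel. The rule \eqref{deftau} resembles the embedding of Perkins \cite{Per}. There,
as in the joint bounds for the maximum and minimum of Cox and Ob\l\'oj \cite{CO}, the
prescribed law is that of $B_\tau$. Barrier rules also solve problems in which the
law of $\tau$ is prescribed \cite{BEES,DZ}. Geometric sequences of levels, which we
use for Theorem \ref{thm2}, appear in \cite{Sch} and in the examples of \cite{BO}.

The inequalities are proved in Section \ref{proofs}. In Section \ref{sharp} we
analyze the stopping time \eqref{deftau} and deduce that the constants are optimal.
Section \ref{harm} contains an application to harmonic functions.

\section{Proofs of \eqref{main}, \eqref{phi}, \eqref{lorentz} and \eqref{weak}}
\label{proofs}

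We begin with some properties which are immediate from \eqref{defU}. The value
$U_G(y,z)$ is nondecreasing in $G$, nonincreasing in $z$, and depends only on the
restriction of $G$ to $[0,z]$. For $a,c>0$ we have
\begin{equation}\label{scale}
U_{cG(a\,\cdot)}(y,z)=c\,U_G(ay,az).
\end{equation}
Finally, for $z<\infty$,
\begin{equation}\label{split}
U_G(y,z)=\frac{m_G(y,z)}{y+z}+\int_0^z\frac{m_G(y,w)}{(y+w)^2}\dd w ,
\end{equation}
and the first term on the right is at most $G(z)$.

In the rest of this section $(X,A)$ is admissible and $G(z)=\Pro(A_\infty>z)$.

\subsection{Proof of \eqref{main}}
Fix $y>0$. The key object is the function
\begin{equation}\label{defv}
v(z)=y-\E\big[y+A_\infty;\ M^+\le y,\ A_\infty\le z\big],\qquad z\ge0 .
\end{equation}

\begin{lemma}\label{lemv}
The function $v$ has the following properties.

(i) It is nonincreasing.

(ii) For every $z\ge0$,
\begin{equation}\label{invert}
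\Pro(M^+>y\ \text{ or }\ A_\infty>z)=\int_0^\infty\frac{v(w\wedge z)}{(y+w)^2}\dd w .
\end{equation}

(iii) For every $z\ge0$ we have $v(z)\le(y+z)G(z)$.
\end{lemma}

\begin{proof}
(i) The event in \eqref{defv} grows with $z$, and the integrand is positive.

(ii) For each $a\in[0,\infty)$,
$$\int_0^\infty\frac{(y+a)1_{\{a\le w\wedge z\}}}{(y+w)^2}\dd w=1_{\{a\le z\}} .$$
Put $a=A_\infty$ and integrate over $\{M^+\le y,\ A_\infty<\infty\}$. This gives
$$\int_0^\infty\frac{y-v(w\wedge z)}{(y+w)^2}\dd w=\Pro(M^+\le y,\ A_\infty\le z).$$
Since $\int_0^\infty y(y+w)^{-2}\dd w=1$, this is \eqref{invert}.

(iii) Take $a>z$, and let $T=\inf\{t:A_t\ge a\}$ and $\rho=\inf\{t:X_t>y\}$. Since $A$
is predictable, nondecreasing and right-continuous, $T$ is a predictable time. Choose
stopping times $T_n\uparrow T$ with $T_n<T$ on $\{T>0\}$, and put
$\sigma_n=T_n\wedge\rho\wedge n$. Then
$$X_t\ge-(A_\infty\wedge a)\qquad\text{for }t\le\sigma_n .$$
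Indeed, on $\{T>0\}$ we have $A_t<a$ for such $t$, while on $\{T=0\}$ we have
$\sigma_n=0$ and $X_0=0$. A local supermartingale which starts from $0$ and is bounded
below is a supermartingale, so $\E X_{\sigma_n}\le0$.

On the event $\Gamma=\{M^+>y,\ A_\infty<a\}$ we have $T=\infty$ and $\rho<\infty$, and
hence $X_{\sigma_n}=X_\rho\ge y$ for large $n$. Fatou's lemma now yields
$$y\Pro(\Gamma)\le\E[A_\infty\wedge a;\ \Gamma^c]
=a\Pro(A_\infty\ge a)+\E[A_\infty;\ M^+\le y,\ A_\infty<a].$$
Letting $a\downarrow z$, we obtain
$$y\Pro(M^+>y,\ A_\infty\le z)-\E[A_\infty;\ M^+\le y,\ A_\infty\le z]\le zG(z).$$
The left-hand side equals $v(z)-yG(z)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of \eqref{main} and \eqref{tails}]
By parts (i) and (iii) of the lemma, $v(z)\le v(w)\le(y+w)G(w)$ whenever $w\le z$.
Thus $v(z)\le m_G(y,z)$ for all $z$, and \eqref{invert} gives \eqref{main}. The first
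bound in \eqref{tails} follows by letting $z\to\infty$; dominated convergence applies
because $m_G\le y$. For the second, take $z=y$ and use $M\le M^+\vee A_\infty$.
\end{proof}

\subsection{Proof of \eqref{phi}}
Fix $y>0$ and put $z_j=y\beta^{-j}$. For $w\ge z_{j+1}$ we have
$m_G(y,w)\le(y+z_{j+1})G(z_{j+1})$. Moreover,
\begin{equation}\label{cell}
\int_{z_{j+1}}^{z_j}\frac{y+z_{j+1}}{(y+w)^2}\dd w=\frac{z_j-z_{j+1}}{y+z_j}
=\frac{\beta-1}{\beta}\cdot\frac1{\beta^j+1}.
\end{equation}
Since $z_k\le y$, it follows from \eqref{tails} and \eqref{split} that
$$\Pro(M>y)\le U_G(y,z_k)\le\Pro(\beta^kA_\infty>y)
+\frac{\beta-1}\beta\sum_{j=k}^\infty\frac{\Pro(\beta^{j+1}A_\infty>y)}{\beta^j+1}.$$
Integrate this with respect to $\mathrm d\Phi(y)$, with the convention
$\Phi(\infty)=\lim_{t\to\infty}\Phi(t)$. We get
$$\E\Phi(M)\le\E\Phi(\beta^kA_\infty)
+\frac{\beta-1}\beta\sum_{j=k}^\infty\frac{\E\Phi(\beta^{j+1}A_\infty)}{\beta^j+1}.$$
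As $\Phi(\beta^jt)\le\gamma^j\Phi(t)$ for $j\ge0$, the estimate \eqref{phi} follows.
\qed

\subsection{Proof of \eqref{lorentz}}
Let $b>0$ and $f(y)=y^pG(y)$. In \eqref{split} take $z=y/b$, bound $m_G(y,w)$ by
$(y+w)G(w)$, and substitute $w=y/s$. The result is
$$y^pU_G(y,y/b)\le b^pf(y/b)+\int_b^\infty f(y/s)\frac{s^{p-1}}{s+1}\dd s .$$
The norm of $L^{q/p}((0,\infty),\,p\dd y/y)$ is invariant under dilations, and the
norm of $f$ is $\|A_\infty\|_{p,q}^p$. Since $q/p\ge1$, Minkowski's inequality shows
that the left-hand side has norm at most $\kappa_p(b)^p\|A_\infty\|^p_{p,q}$. By
\eqref{main}, $U_G(y,y/b)$ dominates $\Pro(M^+>y)$ for every $b>0$, and it dominates
$\Pro(M>y)$ if $b\ge1$. It remains to choose $b=\frac1p-1$ and
$b=1\vee(\frac1p-1)$, respectively. \qed

\subsection{Proof of \eqref{weak}}
Let $\theta=\int_0^1ps^{p-1}(1+s)^{-1}\dd s$, so that $\theta\le1$. By homogeneity and
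\eqref{tails}, it suffices to show that $\theta\,U_G(1,1)\le\E A_\infty^p$. Put
$$a=m_G(1,1),\qquad f(w)=\frac{m_G(1,w)-a}{1+w},\quad 0\le w\le1 .$$
The function $f$ is nonnegative and nonincreasing, $G(w)\ge a/(1+w)+f(w)$, and
$$U_G(1,1)=a+\int_0^1\frac{f(w)}{1+w}\dd w\le a+\int_0^1f(w)\dd w .$$
Since $s^{1/p}\le s$ on $[0,1]$, we conclude that
\begin{align*}
\E A_\infty^p\ge\int_0^1pw^{p-1}G(w)\dd w
&\ge\theta a+\int_0^1f(s^{1/p})\dd s\\
&\ge\theta a+\int_0^1f(s)\dd s\ge\theta\,U_G(1,1).
\end{align*}
This proves \eqref{weak}. \qed

\section{Sharpness}\label{sharp}

We first prove Theorem \ref{thm1}(ii). The optimality of the constants then reduces
to evaluating $U_G$ for suitable $G$. Let $T_z=\inf\{t:B_t=-z\}$. We will use the
fact that, for fixed $z\ge0$, almost surely $I_t>z$ for all $t>T_z$.

\subsection{Equality in \eqref{main}}
We may assume that $\mu(\{0\})=0$. Indeed, in general
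$\mu=(1-c)\delta_0+c\mu'$ with $\mu'(\{0\})=0$. Using an independent
$\F_0$-measurable coin, we stop at time $0$ with probability $1-c$, and otherwise use
the stopping time for $\mu'$. This multiplies both sides of \eqref{main} by $c$.

So let $G(z)=\mu((z,\infty))$, with $G(0)=G(0+)=1$. No further regularity is assumed.
The following lemma shows that $m_G$ can be recovered from the location of the
minimizers in \eqref{defU}.

\begin{lemma}\label{envelope}
Let $F$ be nonincreasing, with $F(0)=F(0+)=1$, and let $z>0$ satisfy $F(z)>0$.
Suppose that for every $y>0$ the infimum defining $m_F(y,z)$ is attained at a point
$w(y)\in[0,z]$. Then
$$m_F(y,z)=y\exp\left(-\int_0^y\Big(\frac1s-\frac1{s+w(s)}\Big)\dd s\right),\qquad y>0 .$$
\end{lemma}

\begin{proof}
The function $n(y)=m_F(y,z)$ is concave, being an infimum of affine functions, and
$yF(z)\le n(y)\le y$. The line $s\mapsto(s+w(y))F(w(y))$ lies above $n$ and touches it
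at $y$. Hence, at each point of differentiability,
$$n'(y)=F(w(y))=\frac{n(y)}{y+w(y)} .$$
Thus the locally absolutely continuous function $\log(n(y)/y)$ has derivative
$(y+w(y))^{-1}-y^{-1}$ almost everywhere. For $0<\delta<z$, considering $w\le\delta$
and $w>\delta$ separately, we get
$$1\ge n(y)/y\ge\min\{F(\delta),\,\delta F(z)/y\}.$$
Therefore $n(y)/y\to1$ as $y\to0$, and the claim follows by integration.
\end{proof}

Consider the set
$$D=\{(y,z)\in[0,\infty)^2:(y+z)G(z)\le(y+w)G(w)\text{ for all }w\in[0,z]\}.$$
For $z>0$ we have $(y,z)\in D$ if and only if $y\ge g(z)$, with $g$ as in
\eqref{deftau}. All points $(y,0)$ belong to $D$. In particular,
\begin{equation}\label{upward}
(y,z)\in D,\quad y'\ge y\qquad\Longrightarrow\qquad(y',z)\in D .
\end{equation}
Furthermore, $D$ is closed. To see this, note that $G$ is nonincreasing and
right-continuous, hence lower semicontinuous. So if $D\ni(y_n,z_n)\to(y,z)$ and $w<z$,
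then $(y+z)G(z)\le\liminf_n(y_n+z_n)G(z_n)\le(y+w)G(w)$.

For $\e>0$, let
$$\tau_\e=\inf\{t:B_t=-I_t\le-\e,\ (S_t,I_t)\in D\}.$$
This is the entrance time of the continuous process $(B,S,I)$ into a closed set. Almost
surely $\tau_\e\downarrow\tau$ as $\e\downarrow0$, so $\tau$ is a stopping time.

\begin{lemma}\label{survive}
For all $y,z>0$,
\begin{equation}\label{surv}
(y+z)\,\Pro(T_z<\tau,\ S_{T_z}\le y)=m_G(y,z).
\end{equation}
\end{lemma}

\begin{proof}
If $G(z)=0$, then $g(z)=0$ and $\tau\le T_z$, so both sides vanish. Fix $z>0$ with
$G(z)>0$. Since $D$ is closed, we can define
$$w_0(y)=\max\{w\in[0,z]:(y,w)\in D\},\qquad w_\e(y)=w_0(y)1_{\{w_0(y)\ge\e\}} .$$

\emph{Step 1. The infimum $m_G(y,z)$ is attained at $w_0(y)$.} By lower semicontinuity
it is attained at some $w'\in[0,z]$. Then $(y,w')\in D$, so $w'\le w_0(y)$. As
$(y,w_0(y))\in D$, we get $(y+w_0(y))G(w_0(y))\le(y+w')G(w')$.

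\emph{Step 2. The stopping times $\tau_\e$.} Put $G_\e(w)=\Pro(T_w<\tau_\e)$. This
function is nonincreasing and equals $1$ on $[0,\e)$. We claim that
\begin{equation}\label{eps}
(y+z)\Pro(T_z<\tau_\e,\ S_{T_z}\le y)=m_{G_\e}(y,z)=(y+w_\e(y))\,G_\e(w_\e(y)).
\end{equation}
Let $E=\{T_z<\tau_\e,\ S_{T_z}\le y\}$ and, for $w\in[0,z]$, let
$$E_w=\{T_w<\tau_\e\}\cap\{B_t\le y\text{ for all }t\in[T_w,T_z]\}.$$
Clearly $E\subseteq E_w$. By the strong Markov property and the gambler's ruin formula,
$(y+z)\Pro(E_w)=(y+w)G_\e(w)$. So \eqref{eps} will follow once we show that
$E_w\subseteq E$ almost surely for $w=w_\e(y)$.

Suppose that $E_w$ occurs for this $w$. We first check that $S_{T_w}\le y$. This is
trivial if $w=0$. Otherwise $w\ge\e$ and $(y,w)\in D$, so by \eqref{upward} the
inequality $S_{T_w}>y$ would force $\tau_\e\le T_w$, which is excluded on $E_w$. It
follows that $S_{T_z}\le y$. Now assume that $T_w<\tau_\e\le T_z$, and write
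$w'=I_{\tau_\e}$. Then $\e\le w'\le z$ and, outside a null set, $w'>w$. Since
$(S_{\tau_\e},w')\in D$ and $S_{\tau_\e}\le y$, we have $(y,w')\in D$. Hence
$w_0(y)\ge w'\ge\e$, and so $w=w_0(y)\ge w'$, a contradiction. Thus $T_z<\tau_\e$, and
\eqref{eps} is proved.

\emph{Step 3. Passage to the limit.} By Step 1, $w_0(y)G(z)\le m_G(y,z)\le y$. Hence
$w_\e(y)=0$ for $y<\e G(z)$, and for such $y$ the identity \eqref{eps} gives
$(y+z)G_\e(z)\ge y$. In particular $G_\e(z)>0$. So Lemma \ref{envelope} applies to
$G_\e$ with the minimizers $w_\e$, and also to $G$ with the minimizers $w_0$. Since
$w_\e\uparrow w_0$ pointwise as $\e\downarrow0$, monotone convergence yields
$$m_{G_\e}(y,z)\to m_G(y,z).$$
On the other hand, the events $\{T_z<\tau_\e\}$ decrease to $\{T_z<\tau\}$. Indeed, if
all of them occur, then $\tau_\e=\tau_z$ for every $\e\le z$, and so
$\tau=\tau_z>T_z$. Letting $\e\to0$ in \eqref{eps}, we obtain \eqref{surv}.
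\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
We have $yG(z)\le m_G(y,z)\le(y+z)G(z)$. Dividing \eqref{surv} by $y+z$ and letting
$y\to\infty$, we get
$$\Pro(I_\tau>z)=\Pro(T_z<\tau)=G(z),\qquad z>0 .$$
Thus $I_\tau$ has law $\mu$. In particular $0<\tau<\infty$ almost surely, and
$B_\tau=-I_\tau<0$ by the continuity of paths.

Fix $y,z>0$, and let $\rho=\inf\{t:B_t>y\}$ and $\sigma=\tau\wedge\rho\wedge T_z$. Up
to null sets, the variable $y-B_\sigma$ equals $y+z$ on
$\{T_z<\tau,\ S_{T_z}\le y\}$ and $y+I_\tau$ on $\{S_\tau\le y,\ I_\tau\le z\}$. It
vanishes on the remaining event $\{\rho<\tau\wedge T_z\}$. The process $B$ is bounded
up to time $\sigma$, so $\E B_\sigma=0$. By \eqref{surv}, this means that
$$y=m_G(y,z)+\E[y+I_\tau;\ S_\tau\le y,\ I_\tau\le z].$$
In the notation \eqref{defv}, $v(z)=m_G(y,z)$. This also holds for $z=0$, where both
sides equal $y$. By \eqref{invert} we have equality in \eqref{main}. Since
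$M=S_\tau\vee I_\tau$ and $I_\tau<\infty$, equality in \eqref{tails} follows.
\end{proof}

Below, the stopped Brownian motion just constructed is called the \emph{extremal
process for $G$}. We will apply it to truncations of self-similar functions $H$. For
a constant $c>0$ we have $m_{H\wedge c}(1,w)=m_H(1,w)\wedge c$, and therefore
\begin{equation}\label{trunc}
U_{H\wedge c}(1,z)\uparrow U_H(1,z)\quad\text{as }c\uparrow\infty,\qquad0<z\le\infty .
\end{equation}

\subsection{Optimality of $C(\beta,\gamma)$ in \eqref{phi}}
Let $H(0)=\infty$ and $H(w)=\gamma^{-n}$ for $w\in[\beta^n,\beta^{n+1})$, $n\in\Z$. On
$[\beta^{-j},\beta^{-j+1})$ the function $(1+w)H(w)$ is smallest at the left endpoint,
where it equals $a_j=(1+\beta^{-j})\gamma^j$. We have
$$a_{j+1}-a_j=\gamma^j\big(\gamma-1-\beta^{-j-1}(\beta-\gamma)\big),$$
so the definition of $k$ gives $a_0>\dots>a_k\le a_{k+1}\le\cdots$. Consequently
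$m_H(1,w)=a_k$ on $[\beta^{-k},1]$, and $m_H(1,w)=a_{j+1}$ on
$[\beta^{-j-1},\beta^{-j})$ for $j\ge k$. By \eqref{split} and \eqref{cell},
\begin{equation}\label{UH}
U_H(1,1)=C(\beta,\gamma).
\end{equation}

Next, for $\delta>0$ define
$$\Phi_\delta(t)=(\gamma-1)\sum_{n\in\Z}\gamma^n
\min\Big\{1,\frac{(\beta^{-n}t-1)^+}{\delta}\Big\},\qquad
\Phi_0(t)=(\gamma-1)\sum_{n\in\Z}\gamma^n1_{\{t>\beta^n\}} .$$
Then $\Phi_\delta(\beta t)=\gamma\Phi_\delta(t)$,
$\Phi_\delta\in\mathcal C(\beta,\gamma)$, and $\Phi_\delta\uparrow\Phi_0$ as
$\delta\downarrow0$. So if \eqref{phi} holds with a constant $C$ for the whole class
$\mathcal C(\beta,\gamma)$, then it holds with this constant for $\Phi_0$.

Let $N$ be a positive integer, and take the extremal process for
$G=(H\wedge1)1_{[0,\beta^N)}$. Then
$$\E\Phi_0(-M^-)=(\gamma-1)\sum_{n\in\Z}\gamma^nG(\beta^n)=1+(\gamma-1)N .$$
For $0\le n<N$ and $w\le1$ we have $\gamma^nG(\beta^nw)=H(w)\wedge\gamma^n$. Hence, by
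\eqref{scale},
$$\E\Phi_0(M)\ge(\gamma-1)\sum_{n=0}^{N-1}\gamma^nU_G(\beta^n,\beta^n)
=(\gamma-1)\sum_{n=0}^{N-1}U_{H\wedge\gamma^n}(1,1).$$
By \eqref{trunc} and \eqref{UH}, the terms of the last sum tend to $C(\beta,\gamma)$ as
$n\to\infty$. Dividing by $\E\Phi_0(-M^-)$ and letting $N\to\infty$, we obtain
$C\ge C(\beta,\gamma)$. This completes the proof of Theorem \ref{thm2}. \qed

\subsection{Optimality of $c_p$ and $\mathfrak c_p$ in \eqref{lorentz}}
Now let $H(w)=w^{-p}$. The function $(1+w)H(w)$ decreases up to $p/(1-p)$ and increases
afterwards. So, with $a=z\wedge\frac p{1-p}$,
$$U_H(1,z)=a^{-p}+\int_0^a\frac{w^{-p}}{1+w}\dd w=\kappa_p(1/a)^p .$$
In particular, $U_H(1,1)=\mathfrak c_p^p$ and $U_H(1,\infty)=c_p^p$.

Let $L>1$, $R\ge1$, and take the extremal process for $G=(H\wedge1)1_{[0,L)}$. For
$y<L/R$, the identity \eqref{scale} gives
\begin{align*}
y^p\Pro(M>y)&=U_{H\wedge y^p}(1,1),\\
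y^p\Pro(M^+>y)&\ge y^p\big(U_G(y,Ry)-G(Ry)\big)\ge U_{H\wedge y^p}(1,\infty)-R^{-p}.
\end{align*}
Fix $\lambda\in(0,1)$. By \eqref{trunc}, there are $R$ and $y_0$, independent of $L$,
such that
$$y^p\Pro(M>y)\ge(\lambda\mathfrak c_p)^p,\qquad y^p\Pro(M^+>y)\ge(\lambda c_p)^p
\qquad\text{for }y_0<y<L/R .$$
As $\|M^-\|_{p,\infty}=1$, taking $L>Ry_0$ and letting $\lambda\to1$ settles the case
$q=\infty$. For $q<\infty$ we have $\|M^-\|_{p,q}^q=p/q+p\log L$, whereas
$$\|M\|_{p,q}^q\ge(\lambda\mathfrak c_p)^q\,p\log\frac L{Ry_0},\qquad
\|M^+\|_{p,q}^q\ge(\lambda c_p)^q\,p\log\frac L{Ry_0}.$$
It remains to let $L\to\infty$ and then $\lambda\to1$. \qed

\subsection{Optimality of the constant in \eqref{weak}}
Take the extremal process for $G(w)=(1+w)^{-1}1_{[0,1)}(w)$. If $w\le y<1$, then
$m_G(y,w)=y$, so $\Pro(M>y)=U_G(y,y)=1$. Hence $\|M\|_{p,\infty}\ge1$. On the other
hand, $\|M^-\|_p^p=\int_0^1ps^{p-1}(1+s)^{-1}\dd s$. So this process gives equality in
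\eqref{weak}, and Theorem \ref{thm3} is proved. \qed

\section{Harmonic functions}\label{harm}

We now transfer the results to harmonic functions, following the route of
\cite[Section 4]{BO}. Let $\mathcal O\subseteq\R^n$ be a domain, let $B$ be an
$n$-dimensional Brownian motion started at $x_0\in\mathcal O$, and let $\zeta$ be its
exit time from $\mathcal O$. For a function $u$ on $\mathcal O$, put
$M(u)=\sup_{t<\zeta}|u(B_t)|$ and $M^-(u)=\inf_{t<\zeta}u(B_t)$.

\begin{theorem}\label{thm4}
Let $u:\mathcal O\to\R$ be continuous and superharmonic, with $u(x_0)=0$, and let
$G(z)=\Pro(-M^-(u)>z)$. Then, for $y>0$ and $\Phi\in\mathcal C(\beta,\gamma)$,
$$\Pro(M(u)>y)\le U_G(y,y)\qquad\text{and}\qquad
\E\Phi(M(u))\le C(\beta,\gamma)\,\E\Phi(-M^-(u)).$$
\end{theorem}

\begin{proof}
Exhaust $\mathcal O$ by an increasing sequence of relatively compact subdomains
containing $x_0$, with exit times $\zeta_j\uparrow\zeta$. Each process
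$u(B_{\zeta_j\wedge t})$ is a continuous supermartingale starting from $0$. Its infimum
is at least $M^-(u)$, and its maximal function increases to $M(u)$ as $j\to\infty$.
Apply \eqref{tails} and \eqref{phi}, use the monotonicity of $U_G$ in $G$, and let
$j\to\infty$.
\end{proof}

Let $u$ be harmonic in the unit disc, with $u(0)=0$, and take $x_0=0$. For
$0<\alpha<1$, let $N_\alpha u(\xi)$ and $N^-_\alpha u(\xi)$ be the suprema of $|u|$ and
of $-u$ over the interior of the convex hull of $\{|x|<\alpha\}$ and the boundary point
$\xi$. By Burkholder, Gundy and Silverstein \cite{BGS}, in the form recorded in
\cite[Section 4]{BO}, there are constants $k_\alpha$, $K_\alpha$ depending only on
$\alpha$ such that for all $y>0$
$$|\{N_\alpha u>y\}|\le k_\alpha\Pro(M(u)>y),\qquad
\Pro(-M^-(u)>y)\le K_\alpha|\{N_\alpha^-u>y\}| .$$
Here $|\cdot|$ is Lebesgue measure on the unit circle $\mathbb T$. The second bound
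extends to $y=0$ by right-continuity. Combining these bounds with Theorem \ref{thm4}
and \eqref{scale}, we obtain the following.

\begin{corollary}
Let $F(z)=|\{N^-_\alpha u>z\}|$. For $y>0$ and $\Phi\in\mathcal C(\beta,\gamma)$,
$$|\{N_\alpha u>y\}|\le k_\alpha K_\alpha U_F(y,y),\qquad
\int_{\mathbb T}\Phi(N_\alpha u)\le
k_\alpha K_\alpha C(\beta,\gamma)\int_{\mathbb T}\Phi(N^-_\alpha u).$$
\end{corollary}

We do not claim that the constants in this corollary are optimal.

\end{document}
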